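\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\high}{\textbf}

\title{Canonical labeling of circulant graphs in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We prove that recognition, isomorphism testing and canonical labeling of circulant graphs are in $\NC$, with no restriction on the order or the degree. The input is an adjacency matrix, so the cyclic structure has to be found by the algorithm. Generators of the automorphism group can be computed in $\NC$ as well. These problems were known to be solvable in polynomial time. An $\NC$ isomorphism test was known for certain circulant graphs of prime power order and small degree. It rests on the Weisfeiler-Leman algorithm, which in no fixed dimension identifies all circulant graphs.

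Our algorithm refines a lattice of block systems, which can grow only $\cO(\log^2 n)$ times. It then recovers local coordinates by linear algebra in positive characteristic and joins them by solving one system of linear congruences.

\tableofcontents

\section{Introduction}

Many parallel isomorphism tests come from the $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) \cite{WL,CFI}. Grohe and Verbitsky \cite{GV} showed that if, for a fixed $k$, polylogarithmically many rounds of $k$-WL identify every graph of a class, then isomorphism for this class is in $\NC$. Here $\NC$ is the union of the classes $\NC^i$ of problems solved by logspace-uniform Boolean circuits of bounded fan-in, polynomial size and depth $\cO(\log^i n)$.

For $S\subseteq\Z_n\setminus\{0\}$, the \high{Cayley graph} $\Cay(\Z_n,S)$ has vertex set $\Z_n$ and an arc $(x,y)$ whenever $y-x\in S$. A graph is \high{circulant} if it is isomorphic to such a Cayley graph. Our graphs are directed, with undirected graphs as a special case. They are given by adjacency matrices with the vertices in arbitrary order.

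Evdokimov and Ponomarenko \cite{EP04} recognize and canonize circulant graphs in polynomial time, using the stable 2-WL coloring and algorithms for permutation groups. Kluge \cite{Kluge} took up the parallel complexity of the problem. He proved that 2-WL stabilizes on circulant graphs of order $n$ within $\cO(d(n)\log n)$ rounds, where $d(n)$ counts the divisors of $n$. From this he obtained an $\NC$ isomorphism test for connected circulant graphs of order $p^\ell$ and degree less than $p$, where $p$ is an odd prime and $\ell>3$.

This approach cannot reach the whole class: Wu, Ren and Ponomarenko \cite{WRP} found circulant graphs whose Weisfeiler-Leman dimension is $\Omega(\sqrt{\log n})$. We show that the problem is in $\NC$ nevertheless.

\begin{theorem}\label{main}
There is an $\NC^4$ algorithm which decides whether a given graph $\Gamma$ of order $n$ is circulant and, if it is, outputs a set $S\subseteq\Z_n\setminus\{0\}$ and an isomorphism from $\Gamma$ to $\Cay(\Z_n,S)$. Isomorphic graphs yield the same set $S$.
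\end{theorem}

Applying the algorithm to two graphs and comparing the results gives:

\begin{corollary}
Whether a circulant graph is isomorphic to an arbitrary given graph can be decided in $\NC^4$, and hence in space $\cO(\log^4 n)$. An isomorphism can be found within the same bounds.
\end{corollary}

The proof also determines all symmetries of the input.

\begin{theorem}\label{aut}
A generating set of the automorphism group of a circulant graph can be computed in $\NC^4$.
\end{theorem}

We prove these results for graphs with arbitrarily colored arcs. We know of no earlier $\NC$ algorithm that recognizes even the circulant graphs of prime order.

The algorithm never computes the stable 2-WL coloring. It keeps track only of subgroups of $\Z_n$, each represented by the partition of the vertices into its cosets. These subgroups form a lattice described by a preorder on at most $\log_2 n$ prime powers, so the lattice can be enlarged only $\cO(\log^2 n)$ times. The main work is to show that a lattice closed under a few parallel operations already has a rigid relation to the graph: each of its factors either can be permuted freely or carries a computable affine structure. These structures give local coordinates, each known up to a unit. Choosing the units consistently is a linear problem.

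\paragraph{Related work.}
Muzychuk \cite{Muz} solved the isomorphism problem for circulant graphs that are given by their connection sets. Polynomial-time recognition for prime order is due to Muzychuk and Tinhofer \cite{MT}, and polynomial-time computation of the automorphism group to Ponomarenko \cite{Pon06}. For prime power order the Weisfeiler-Leman dimension is at most $3$ \cite{Pon23}. Verbitsky and Zhukovskii \cite{VZ} canonize almost all circulant graphs by counting walks.

Several of our tools come from earlier work. Raising group ring elements to prime powers modulo that prime goes back to Schur and Wielandt \cite{Wie}, and its use for parallel refinement (Lemma~\ref{mult}) to \cite{Kluge}. The idea of isolating and resolving singular sections is from \cite{EP04}. The group $\cM$ in Section~\ref{s:label} is a version of the generalized multipliers of \cite{Muz}. Consistent systems of multipliers were expressed by linear congruences in the work of Evdokimov and Ponomarenko on the schurity problem \cite{EP16}. Lemma~\ref{local} combines the polynomial method for groups of prime degree (see \cite{Mue}) with a way of recovering a Reed-Solomon code from products of codewords (see \cite{CGGOT}). We do not use the classification of Schur rings over cyclic groups. Apart from standard facts, the only result we import is Theorem~\ref{MC}.

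\paragraph{Organization of the paper.}
Section~\ref{s:pre} sets up notation and basic parallel operations. In Section~\ref{s:blocks} we compute the lattice and prove its structural properties. Section~\ref{s:local} constructs the local coordinates. Section~\ref{s:label} assembles them and proves Theorems~\ref{main} and~\ref{aut}.

\section{Colorings and known sets}\label{s:pre}

Let $G=\Z_n$ with $n>1$, written additively. For $d\mid n$ let $C_d$ be its subgroup of order $d$. For a prime $p$ we have $G=G_p\oplus G_{p'}$, where $G_p$ is the Sylow $p$-subgroup. We use the same subscripts for the components of elements and subgroups. The letters $\pi,\rho$ denote prime powers greater than $1$ that divide $n$. There are at most $\log_2 n$ of them.

For $X\subseteq G$ we write $\underline X$ for the sum of the elements of $X$ in the group ring $\Z[G]$, and $\rad(X):=\{g\mid X+g=X\}$. The support of a group ring element modulo $q$ is the set of $z\in G$ whose coefficient is not divisible by $q$.

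\begin{definition}
A \high{coloring} of a set $V$ is a map $c$ on $V\times V$ that uses no color both on and off the diagonal. A \high{Cayley labeling} is a bijection $\ell:V\to G$ such that $c(x,y)=f(\ell(y)-\ell(x))$ for some function $f$ on $G$. If one exists, then $c$ is \high{circulant}, and the fibers of $f$ are its \high{color classes}.

For subgroups $H\le W$ we say that $f$ is \high{$H$-invariant outside $W$} if $f(z+h)=f(z)$ for all $z\notin W$ and $h\in H$.
\end{definition}

A graph is a coloring with at most three colors. Note that $\{0\}$ is always a color class.

To analyze the algorithm we assume that the input $c$ is circulant. We fix a Cayley labeling, called the \high{hidden labeling}, and use it to identify $V$ with $G$. The algorithm can compute in the abstract group $\Z_n$, but it does not see this identification. A set $X\subseteq G$ is \high{known} if the algorithm holds the 0-1 matrix of the relation $\{(x,y)\in V^2\mid y-x\in X\}$. The color classes are known from the start. Knowing a subgroup means having the partition of $V$ into its cosets, and the size of the cosets tells which subgroup of $\Z_n$ it is.

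Each of the following takes polynomial size and depth $\cO(\log^2 n)$.
\begin{itemize}
\item Forming Boolean combinations of known sets.
\item Multiplying in $\Z[G]$, which is matrix multiplication, and computing $\underline X^m$ modulo $r$ for $m,r\le n$ by repeated squaring.
\item Computing $\langle X\rangle$, whose cosets are connected components, and $\rad(X)$, whose cosets are the classes of equal rows.
\item Passing to the \high{quotient} by a known subgroup $L$. This is the circulant coloring of the set of $L$-cosets given by the function $f_L$ on $G/L$ that assigns to $z+L$ the multiset of values of $f$ on $z+L$.
\end{itemize}

The next lemma is essentially due to Kluge \cite{Kluge}.

\begin{lemma}\label{mult}
The coloring given by $f^*(z):=(f(mz))_{m\in\Z_n^\times}$ can be computed in depth $\cO(\log^2 n)$. Multiplication by a unit permutes its color classes. In particular, if $X$ is such a class and $mX\cap X\ne\emptyset$, then $mX=X$.
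\end{lemma}
\begin{proof}
For a prime $r\nmid n$ we have $\underline X^r\equiv\underline{rX}\pmod r$. Applying this along the prime factorization of $m<n$ produces $mX$ from $X$ with $\cO(\log m)$ matrix multiplications. We do this in parallel for all units and all color classes of $f$. Finally, $f^*(z)=f^*(z')$ implies $f^*(mz)=f^*(mz')$.
\end{proof}

We use the following result of McKenzie and Cook \cite{MC}, which relies on the parallel rank algorithm of Mulmuley \cite{Mul}.

\begin{theorem}\label{MC}
Given an integer matrix $A$, an integer vector $b$ and a modulus $m$ in unary, one can in $\NC^3$ find a solution of $A\xi\equiv b\pmod m$ if there is one, and find generators for the group of solutions of $A\xi\equiv0\pmod m$.
\end{theorem}

\section{Block systems of circulant graphs}\label{s:blocks}

The constructions of this section involve no arbitrary choices, so they commute with isomorphisms of colorings. Hence the partitions they produce are preserved by all automorphisms, and the orders of the corresponding subgroups are isomorphism invariants.

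\subsection{General constructions}

Our main source of subgroups is the following lemma.

\begin{lemma}\label{frob}
Let $q$ be a prime divisor of $n$. Let $N$ be the set of all $z$ such that $f$ is not constant on $z+C_q$, and let $W=\langle N\rangle$. In depth $\cO(\log^2 n)$ one can compute a family of subgroups such that, for every $k\ge1$, the group $q^kW$ is a sum of members of the family.
\end{lemma}
\begin{proof}
Passing from $f$ to $f^*$ replaces $N$ by the union of the sets $mN$ and does not change $W$. So we may assume that the units permute the color classes.

Let $|G_q|=q^a$. For every color class $X$ and $1\le k\le a$, let $Y_k$ be the support of $\underline X^{q^k}$ modulo $q$, and put $\langle Y_k\rangle$ into the family. If $q=2$, also let $T_k$ be the set of elements of $\langle Y_k\rangle$ whose coefficient in $\underline X^2$ is $2$ modulo $4$. In this case we add $\rad(Y_k)$ and the subgroup generated by the support of $\underline{T_k}^2$ modulo $2$.

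Fix $X$ and let $Z=X\cap N$, the set of $x\in X$ with $x+C_q\not\subseteq X$. It suffices to obtain $q^k\langle Z\rangle$ for $1\le k\le a$. As $X\setminus Z$ is a union of $C_q$-cosets, the coefficient of $q^kx$ in $\underline X^{q^k}$ is congruent to $|Z\cap(x+C_{q^k})|$ modulo $q$. Therefore $Y_k=q^kZ$ whenever
\begin{equation}\label{coprime}
|Z\cap(x+C_{q^k})|\not\equiv0\pmod q\qquad\text{for all }x\in Z.
\end{equation}

Say that $x$ has \emph{level} $\lambda$ if $x_q$ has order $q^\lambda$. If all elements of $Z$ have level at most $1$, then the set in \eqref{coprime} equals $X\cap(x+C_q)$. It has between $1$ and $q-1$ elements, and we are done.

We regard units of $\Z_{q^a}$ as units of $\Z_n$ acting trivially on $G_{q'}$. For $\lambda\ge2$ the unit $u_\lambda=1+q^{\lambda-1}$ fixes all elements of level less than $\lambda$, and the orbit of an element $x$ of level $\lambda$ under $\langle u_\lambda\rangle$ is $x+C_q$. So an element of $X$ of level $\lambda\ge2$ lies in $Z$ exactly when $u_\lambda X\neq X$. In that case $X$ has no element of smaller level. Hence in the remaining case there is $\lambda\ge2$ such that $Z$ consists of all elements of $X$ of level $\lambda$, and all other elements of $X$ have greater level.

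Let $K$ be the image in $\Z_{q^\lambda}^\times$ of the stabilizer of $X$ in $\Z_{q^a}^\times$. Then $u_\lambda\notin K$, and $Z\cap(x+G_q)=Kx$ for $x\in Z$. The set in \eqref{coprime} is an orbit of a subgroup of $K$. If $q$ is odd, then $\langle u_\lambda\rangle$ is the only subgroup of order $q$ in $\Z_{q^\lambda}^\times$. So $|K|$ is prime to $q$ and \eqref{coprime} holds.

Now let $q=2$. Since $u_\lambda\notin K$, either $K$ is trivial and \eqref{coprime} holds, or $\lambda\ge3$ and $K=\{1,v\}$ with $v\in\{-1,\,-1+2^{\lambda-1}\}$. In the latter case $vx-x$ has order $2^{\lambda-1}$ for $x\in Z$, so \eqref{coprime} still holds for $k\le\lambda-2$. Put
\[
Y=Y_{\lambda-2}=2^{\lambda-2}Z,\qquad T=T_{\lambda-2},\qquad H=\langle Z\rangle_{2'},
\]
so that $\langle Y\rangle=C_4\oplus H$. It remains to obtain $H$ and $C_2\oplus H$. Let $\iota$ be the element of order $2$, and lift $v$ to a unit of $\Z_{2^a}$ stabilizing $X$.

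If $w$ has level $2$, then $vw=w+\iota$. Thus the elements of level $2$ in $T$ form a union of $C_2$-cosets.

If $w$ has level at most $1$, its coefficient in $\underline X^2$ is twice the number of unordered pairs $\{y,y'\}\subseteq X$ with $y+y'=w$. The two elements of such a pair are distinct and have the same level. On pairs of level greater than $\lambda$, adding $\iota$ to both elements is an involution. It has no fixed pair, because $2y+\iota$ has level at least $3$. On pairs of level $\lambda$, multiplication by $v$ is an involution, and its fixed pairs have the form $\{y,vy\}$. The sum of such a pair is $\varepsilon+2y_{2'}$, where $\varepsilon=(1+v)y_2\in C_2$ does not depend on $y$, and this sum determines the pair. So the elements of level at most $1$ in $T$ are exactly the $\varepsilon+2y_{2'}$ with $y\in Z$.

It follows that the support of $\underline T^2$ modulo $2$ is $\{4y_{2'}\mid y\in Z\}$, which generates $H$. Finally, $Y$ is $v$-invariant and consists of elements of level $2$. Hence $\rad(Y)$ is a subgroup of $C_4\oplus H$ that contains $C_2$ but not $C_4$, and $\rad(Y)+H=C_2\oplus H$.
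\end{proof}

A quotient can lose much information. When a complement is known, the following construction retains more.

\begin{definition}
Let $M,J$ be known subgroups, $L=M\cap J$, and let $B$ be a coset of $M+J$. The \high{slice coloring} of the set $B/M$ of $M$-cosets in $B$ is defined as follows. The color of a pair $(a,b)$ is the list of the $f_L$-colors of $(a\cap D,\,b\cap D')$, where $(D,D')$ runs through all pairs of $J$-cosets in $B$.
\end{definition}

We have $(M+J)/L=M/L\oplus J/L$. So the slice coloring is circulant over $(M+J)/M\cong J/L$, and $z,z'\in J/L$ lie in the same color class exactly when
\begin{equation}\label{slice}
f_L(x+z)=f_L(x+z')\qquad\text{for all }x\in M/L.
\end{equation}
These color classes do not depend on $B$. Suppose that we compute subgroups of $(M+J)/M$ from them, in all cosets $B$ at once. Uniting the resulting partitions with equal class size then makes the preimages of these subgroups in $G$ known.

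\subsection{Refining a lattice}

Let $\cL$ be a family of known subgroups that contains $0$ and $G$ and is closed under sums and intersections. Write $\pi\preceq\rho$ if every member of $\cL$ containing $C_\rho$ also contains $C_\pi$. This is a preorder in which $p^i\preceq p^{i+1}$.

\begin{definition}
The equivalence classes of $\preceq$ are the \high{layers} of $\cL$. They are partially ordered. A layer is \high{simple} if it consists of one prime power, and \high{composite} otherwise.
\end{definition}

A subgroup $H$ is determined by the set $\{\pi\mid C_\pi\le H\}$, and sums and intersections correspond to unions and intersections of these sets. So the members of $\cL$ correspond exactly to the downward closed sets of layers. For a layer $\alpha$, let $J_\alpha$, $L_\alpha$ and $M_\alpha$ be the members corresponding to
\[
\{\gamma\mid\gamma\le\alpha\},\qquad\{\gamma\mid\gamma<\alpha\},\qquad\{\gamma\mid\gamma\not\ge\alpha\}.
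\]
Then $J_\alpha\cap M_\alpha=L_\alpha$, and $|J_\alpha/L_\alpha|$ is prime exactly when $\alpha$ is simple. We will repeatedly use that
\begin{equation}\label{dich}
\text{every member of $\cL$ contains $J_\alpha$ or is contained in $M_\alpha$.}
\end{equation}
If $\pi\in\alpha$, we also write $J_\pi$ for $J_\alpha$, and similarly for other objects indexed by layers.

The lattice generated by a family of known subgroups, together with $0$ and $G$, can be computed in depth $\cO(\log^2 n)$. Indeed, the preorder is read off from the orders of the subgroups, each $J_\alpha$ is an intersection of given subgroups, and each of the at most $n$ members is a sum of groups $J_\alpha$.

\begin{definition}
One \high{refinement step} does the following for every layer $\alpha$. Write $\bar G=G/L_\alpha$ and $\bar f=f_{L_\alpha}$, and let $\bar J,\bar M$ be the images of $J_\alpha,M_\alpha$. Compute:
\begin{itemize}
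\item[(R1)] the family of Lemma~\ref{frob} for $\bar f$ and every prime $q$ dividing $|\bar J|$;
\item[(R2)] the subgroup generated by all $z$ such that $\bar f$ is not constant on $z+\bar J$, and the subgroups $\rad(X\setminus(\bar M+\bar J))$ for all color classes $X$ of $\bar f$;
\item[(R3)] for every color class $X$ of the slice coloring over $(M_\alpha+J_\alpha)/M_\alpha$ and every prime $q$ dividing $|\bar J|$, the subgroup $\rad(X)$ and the subgroup generated by the support of $(\underline X-|X|\,\underline{\{0\}})^2$ modulo $q$.
\end{itemize}
Then replace $\cL$ by the lattice generated by $\cL$ and the preimages in $G$ of all these subgroups.
\end{definition}

A step has depth $\cO(\log^2 n)$. If it changes $\cL$, it removes a pair from the preorder $\preceq$, and there are at most $\log_2^2n$ pairs. Starting from $\{0,G\}$, we obtain:

\begin{proposition}\label{closure}
A lattice that is stable under refinement can be computed in depth $\cO(\log^4 n)$.
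\end{proposition}

From now on $\cL$ is this lattice.

\subsection{Structure of the stable lattice}

\begin{definition}
A layer $\alpha$ is \high{singular} if $f$ is constant on $(z+J_\alpha)\setminus M_\alpha$ for every $z\in G$.

We write $\alpha\ll\beta$ if $\alpha<\beta$ and the layers $\gamma$ with $\alpha\le\gamma\le\beta$ are not all simple layers belonging to one and the same prime.
\end{definition}

Note that $\gamma\le\alpha\ll\beta$ implies $\gamma\ll\beta$. Also, $\alpha<\beta$ implies $M_\alpha+J_\alpha\le M_\beta$.

\begin{proposition}\label{structure}
If $\alpha\ll\beta$, then $f$ is $J_\alpha$-invariant outside $M_\beta$. Every composite layer is singular.
\end{proposition}
\begin{proof}
We first work in $\bar G=G/L_\alpha$ for a fixed $\alpha$, with the notation of the refinement step. A subgroup of $\bar G$ is called a member if its preimage lies in $\cL$. For a prime $q$ dividing $|\bar J|$, let $C\le\bar J$ be the subgroup of order $q$. Let $W$ be generated by all $z$ such that $\bar f$ is not constant on $z+C$. By (R1), $q^kW$ is a member for all $k\ge1$. In particular $W_{q'}$ is a member. It does not contain $C$, so \eqref{dich} gives $W_{q'}\le\bar M$.

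\emph{Claim 1. If $\alpha$ is composite, then $\bar f$ is constant on $(z+\bar J)\setminus\bar M$ for all $z$.}

Suppose that $|W_q|\ge q^2$. Then $W_{q'}+C$ is a member not contained in $\bar M$, so it contains $\bar J$. This gives $\bar J\le\bar M+C$ and hence $\bar J=C$, which is false. Therefore $W\le\bar M+C$, and $\bar f$ is $C$-invariant outside $\bar M+C$.

Consequently each radical in (R2) contains $C$, and so contains $\bar J$ by \eqref{dich}. Thus $\bar f$ is $\bar J$-invariant outside $\bar M+\bar J$.

By \eqref{slice} it remains to show that the slice coloring, viewed as a function $g$ on $\bar J$, is constant on $\bar J\setminus\{0\}$. Suppose it is not. We know that $g$ is $C$-invariant outside $C$. We show that (R3) finds a subgroup strictly between $0$ and $\bar J$. Its preimage lies strictly between $M_\alpha$ and $M_\alpha+J_\alpha$, contradicting \eqref{dich}.

If $g$ is constant on $C\setminus\{0\}$, then some color class $X$ is disjoint from $C$. Then $C\le\rad(X)\ne\bar J$, as required.

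Otherwise there is a color class $X\ne\{0\}$ such that $s=|X\cap C|$ satisfies $1\le s\le(q-1)/2$. Modulo $q$ we have
\[
\underline X-|X|\,\underline{\{0\}}\equiv E+\underline{X\setminus C},\qquad E:=\underline{X\cap C}-s\,\underline{\{0\}}.
\]
The element $\underline{X\setminus C}$ is a multiple of $\underline C$, and $E\cdot\underline C\equiv\underline C^2\equiv0$. So the square in (R3) is congruent to $E^2$.

View $E$ as a polynomial of degree less than $q$ in $\F_q[C]=\F_q[t]/(t-1)^q$. It has $s+1$ nonzero terms $a_jt^j$. If $(t-1)^{s+1}$ divided $E$, then $\sum_ja_jj^h=0$ for $0\le h\le s$, contrary to the invertibility of Vandermonde matrices. As $2s<q$, it follows that $E^2\ne0$. The coefficients of $E^2$ sum to zero, so its support is not $\{0\}$ and therefore generates $C$. This proves Claim 1.

\emph{Claim 2. If $\alpha\ll\beta$, then $\bar f$ is $\bar J$-invariant outside $M_\beta/L_\alpha$.}

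For composite $\alpha$ this follows from Claim 1. Let $\alpha=\{q^j\}$. Then $\bar J=C$, and $W$ is a member by (R2). We must show that the preimage $W'$ of $W$ lies in $M_\beta$. If it does not, then $J_\beta\le W'$.

Let $\alpha\le\gamma\le\beta$ and $\pi\in\gamma$. Then $C_\pi\le W'$ and $C_\pi\not\le M_\alpha$. Since $W_{q'}\le\bar M$, the number $\pi$ is a power $q^s$, and $s\ge j$. If $C_{q^{s+1}}\le W'$, then the preimage of a suitable $q^kW$ contains $C_{q^s}$ but not $C_{q^{s+1}}$. So $\gamma$ cannot contain two powers of $q$. Thus all these layers are simple and belong to $q$, contrary to $\alpha\ll\beta$. This proves Claim 2.

We now prove the first assertion by induction on $\alpha$, for fixed $\beta$. Every $\gamma<\alpha$ satisfies $\gamma\ll\beta$, and $L_\alpha$ is the sum of these $J_\gamma$. So $f$ is $L_\alpha$-invariant outside $M_\beta$. There $\bar f$ determines $f$, and Claim 2 completes the induction.

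If $\alpha$ is composite, then $\gamma\ll\alpha$ for all $\gamma<\alpha$. Hence $f$ is $L_\alpha$-invariant outside $M_\alpha$, and Claim 1 shows that $\alpha$ is singular.
\end{proof}

\section{Local coordinates}\label{s:local}

\subsection{Prime power order}

We call a map between cyclic groups \high{affine} if it is a homomorphism followed by a translation.

\begin{lemma}\label{local}
Let $g$ define a circulant coloring over $\Z_{p^e}$, with all subgroups known. If $e=1$, assume that $g$ is not constant on $\Z_p\setminus\{0\}$. If $e\ge2$, assume that $g$ is not constant on $z+C_p$ for some generator $z$. Then one can compute in $\NC^3$ a bijection from the vertices to $\Z_{p^e}$ that is affine with respect to the hidden labeling.
\end{lemma}
\begin{proof}
Refine $g$ by the order of the elements and apply Lemma~\ref{mult}. Choose a color class $K$ consisting of generators; if $e\ge2$, choose one that is not a union of $C_p$-cosets. After multiplying the hidden labeling by a unit, $K$ is a subgroup of $\Z_{p^e}^\times$. For $e=1$ it is a proper subgroup, so $p$ is odd. For $e\ge2$ it does not contain $1+p^{e-1}$. Put $r=p$ if $p$ is odd and $r=4$ if $p=2$. Then reduction modulo $r$ is injective on $K$.

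It suffices to find a surjective affine map $h$ to $\Z_r$. Indeed, consider the pairs $(x,y)$ with $y-x\in K$, and among them those on which $h(y)-h(x)$ takes one fixed value that occurs. These pairs form the translation by a single generator. Its powers give the required bijection.

For $p=2$, take any bijection from the four cosets of $4\Z_{2^e}$ to $\Z_4$ that respects the partition into two pairs. All eight such bijections are affine.

Let $p$ be odd and $k=|K|$, so that $k\mid p-1$. On the space of functions $\Z_{p^e}\to\F_p$ define $(\Delta h)(x)=h(x+1)-h(x)$. Then $\Delta^{p^e}=0$. For $j\le p^e$, the space $P_j=\ker\Delta^j$ has the basis $\binom xi$, $0\le i<j$. Write $x=x_0+px_1+\cdots$ in base $p$. By Lucas' theorem, for $1\le s\le p$:
\begin{itemize}
\item $P_s$ consists of the polynomials in $x_0$ of degree less than $s$;
\item if $e\ge2$, then $P_{p+s}=P_p\oplus x_1P_s$.
\end{itemize}
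The algorithm knows $P_1$, $P_p$ and the operator
\[
A=\sum_{u\in K}\bigl((1+\Delta)^u-1\bigr),
\]
which is the matrix of $K$ minus $k$ times the identity. Modulo $p$, the sum $\sum_{u\in K}u^i$ is $0$ for $0<i<k$ and is $k$ for $i=k$. So the coefficient $\sum_{u\in K}\binom uj$ of $\Delta^j$ in $A$ vanishes for $0<j<k$ but not for $j=k$. Thus $A$ is $\Delta^k$ times an invertible polynomial in $\Delta$.

For $1\le s\le p-2$ we have
\begin{equation}\label{cond}
\{h\in P_p\mid hP_s\subseteq P_{s+1}\}=P_2.
\end{equation}
Indeed, a function $h$ in the left side has degree $d\le s$. If $d\ge2$, then multiplying it by $x_0^{s+1-d}\in P_s$ gives a polynomial of degree $s+1<p$, which is not in $P_{s+1}$.

If $k\le p-2$, we compute $P_k=\ker A$ and $P_{k+1}=A^{-1}(P_1)$, and obtain $P_2$ from \eqref{cond}. If $k=p-1$, then $e\ge2$. We compute $P_{2p-2}=\ker A^2$ and its companion $P_{2p-1}=(A^2)^{-1}(P_1)$. For $h\in P_p$, the condition $hP_{2p-2}\subseteq P_{2p-1}$ is equivalent to $hP_{p-2}\subseteq P_{p-1}$, so we again obtain $P_2$.

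In both cases we solve a bounded number of linear systems, using Theorem~\ref{MC}. Any non-constant $h\in P_2$ is the map we need.
\end{proof}

\subsection{Charts}

For a layer $\alpha$, let $U_\alpha$ be the least member of $\cL$ that contains $M_\alpha+J_\alpha$ and outside which $f$ is $J_\alpha$-invariant. It exists because these conditions are preserved under intersection. We find it, and decide whether $\alpha$ is singular, by direct tests on known sets.

\begin{lemma}\label{U}
The groups $U_\alpha$ have the following properties.
\begin{itemize}
\item[(a)] If $\alpha\le\beta$, then $U_\alpha\le U_\beta$.
\item[(b)] If $C_\rho\not\le U_\pi$, then the layer of $\rho$ is greater than that of $\pi$. In particular $U_\pi\le U_\rho$.
\item[(c)] If $\alpha$ is singular, then $U_\alpha=M_\alpha+J_\alpha$.
\item[(d)] If $\alpha=\{p^i\}$, then $U_\alpha=M_\alpha+J_{p^u}$ for some $u\ge i$. The group $U_\alpha/M_\alpha$ has order $p^{u-i+1}$, and each of $p^i,\dots,p^u$ forms a simple layer.
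\end{itemize}
\end{lemma}
\begin{proof}
For (a), $U_\beta$ satisfies the conditions defining $U_\alpha$. For (b), $M_\alpha+J_\alpha$ contains every layer that is not greater than $\alpha$. Part (c) is immediate from the definition of a singular layer. For (d), Proposition~\ref{structure} gives $U_\alpha\le M_\beta$ whenever $\alpha\ll\beta$. So every layer of $U_\alpha$ that is not in $M_\alpha$ is simple and belongs to $p$.
\end{proof}

\begin{definition}
For a power $\pi$ of $p$, let $Q_\pi=(U_\pi)_p/C_{\pi/p}$. For $z\in U_\pi$, let $[z]_\pi\in Q_\pi$ be the image of $z_p$. A \high{$\pi$-chart} on a coset $B$ of $U_\pi$ is a map $\delta:B\times B\to Q_\pi$ of the form
\[
\delta(x,y)=w\,[y-x]_\pi\qquad\text{with }w\in\Aut(Q_\pi).
\]
We call $w$ the \high{scale} of the chart.
\end{definition}

The map $[\,\cdot\,]_\pi$ vanishes on $M_\pi$. If the layer of $\pi$ is simple, it identifies $U_\pi/M_\pi$ with $Q_\pi$. The algorithm will compute charts without knowing their scales.

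Singular layers have no distinguished coordinates, but there any choice will do. Let $\alpha$ be singular, $a$ a coset of $M_\alpha$, and $g\in J_\alpha\setminus M_\alpha$. The corresponding \high{singular move} adds $g$ on $a$, subtracts $g$ on $a+g$, and fixes all other vertices.

\begin{lemma}\label{twist}
Singular moves are automorphisms of $c$. Suppose that a bijection $\lambda_B:B/M_\alpha\to U_\alpha/M_\alpha$ is given for every singular $\alpha$ and every coset $B$ of $U_\alpha$. Then there is a product $\psi$ of singular moves such that
\[
\psi(y)-\psi(x)\equiv\lambda_B(y)-\lambda_B(x)\pmod{M_\alpha}
\]
for all these $\alpha$ and $B$ and all $x,y\in B$.
\end{lemma}
\begin{proof}
A singular move for $\alpha$ leaves the difference of two vertices in the same $M_\alpha$-coset unchanged. Any other difference changes by an element of $J_\alpha$ and stays outside $M_\alpha$. So the move is an automorphism. These moves realize every permutation of the $M_\alpha$-cosets inside a coset of $U_\alpha=M_\alpha+J_\alpha$, which gives the assertion for one layer.

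Let $\beta\ne\alpha$ be another singular layer. If $\alpha\not\ge\beta$, then $J_\alpha\le M_\beta$, and a move for $\alpha$ keeps every vertex in its $M_\beta$-coset. If $\alpha>\beta$, then $U_\beta\le M_\alpha$, and the move is a translation on every $U_\beta$-coset. In both cases it preserves differences modulo $M_\beta$ inside $U_\beta$-cosets. So the layers can be treated one after another.
\end{proof}

\begin{proposition}\label{charts}
Given $\cL$, one can compute in depth $\cO(\log^3n)$ a $\pi$-chart on every coset of $U_\pi$, for all $\pi$. Here the hidden labeling may have to be composed with an automorphism of $c$, which does not change $f$.
\end{proposition}
\begin{proof}
For singular layers choose the bijections $\lambda_B$ arbitrarily. By Lemma~\ref{twist} we may adjust the hidden labeling so that $\lambda_B(y)-\lambda_B(x)=y-x+M_\alpha$ on each $B$. Applying $[\,\cdot\,]_\pi$ gives charts for all $\pi\in\alpha$.

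By Proposition~\ref{structure}, every other layer is simple. Let $\alpha=\{\pi\}$ be non-singular, with $\pi=p^i$. Take $u$ from Lemma~\ref{U}(d), and put $\beta=\{p^u\}$ and $e=u-i+1$. Let $B$ be a coset of $U_\alpha$.

\emph{Case 1: $i>1$ and $C_{p^u}\le U_{\pi/p}$.} Then $U_{\pi/p}+M_\alpha=U_\alpha$. Fix a coset $B'\subseteq B$ of $U_{\pi/p}$ with a $(\pi/p)$-chart $\delta'$. For each $x\in B$ choose $x'\in B'$ in the $M_\alpha$-coset of $x$. Then $\delta(x,y):=\delta'(x',y')\bmod C_{\pi/p}$ is a $\pi$-chart.

\emph{Case 2: $i=1$ or $U_{\pi/p}\le M_\beta$.} By \eqref{dich} this is the only other possibility. Put $L=M_\alpha\cap J_\beta$. We claim that $f$ is $L$-invariant outside $M_\beta$. The group $L$ is the sum of the $J_\gamma$ with $\gamma<\beta$ and $\gamma\not\ge\alpha$. If $\gamma\ll\beta$, then Proposition~\ref{structure} applies. Otherwise $\gamma=\{p^h\}$ with $h<i$, and $f$ is $J_\gamma$-invariant outside $U_\gamma\le U_{\pi/p}\le M_\beta$. This proves the claim.

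Consider the slice coloring of $B/M_\alpha$ defined by $M_\alpha$ and $J_\beta$. It is circulant over $U_\alpha/M_\alpha\cong\Z_{p^e}$, and all subgroups of this group are known by Lemma~\ref{U}(d). We check the hypothesis of Lemma~\ref{local}.

Let $e=1$, so that $\beta=\alpha$. Suppose the slice coloring is constant on the nonzero elements. By \eqref{slice} and the claim, $f$ is then constant on $(z+J_\alpha)\setminus M_\alpha$ for all $z\in U_\alpha$. As $f$ is $J_\alpha$-invariant outside $U_\alpha$, the layer $\alpha$ would be singular, which it is not.

Let $e\ge2$. Then $U_\alpha\cap M_\beta$ is a member of $\cL$ that contains $M_\alpha+J_\alpha$ and is smaller than $U_\alpha$. By the minimality of $U_\alpha$, there is $y\in U_\alpha\setminus M_\beta$ such that $f$ is not constant on $y+J_\alpha$. The image of $y$ generates $U_\alpha/M_\alpha$, and $(J_\alpha+L)/L$ is the subgroup of order $p$ in $J_\beta/L$. By \eqref{slice} and the claim, the slice coloring is not constant on the corresponding coset of the subgroup of order $p$.

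So Lemma~\ref{local} gives an affine bijection $\lambda$ from $B/M_\alpha$ to $\Z_{p^e}\cong Q_\pi$, and $\lambda(y)-\lambda(x)$ is a chart.

All instances of Case 2 run in parallel. Case 1 then takes $\cO(\log n)$ stages of depth $\cO(\log n)$, in order of increasing $i$.
\end{proof}

\section{Canonical labeling}\label{s:label}

\subsection{Signatures and frames}

\begin{definition}
The \high{signature} of $z\in G$ is the tuple $\sigma(z)$ whose entry at $\pi$ is $[z]_\pi$ if $z\in U_\pi$, and a symbol $*$ otherwise.
\end{definition}

\begin{lemma}\label{sig}
If $\sigma(z)=\sigma(z')$, then $f(z)=f(z')$.
\end{lemma}
\begin{proof}
Suppose that $z\notin U_\pi$ and $g\in C_\pi$. Then $f(z+g)=f(z)$. Moreover, $z$ and $z+g$ lie in the same groups $U_\rho$. This is clear if $g\in U_\rho$. Otherwise $U_\rho\le U_\pi$ by Lemma~\ref{U}(b), and neither element lies in $U_\rho$.

For a prime $p\mid n$, let $\pi$ be the largest power of $p$ with $z\notin U_\pi$, or $\pi=1$ if there is none. Then $z'_p-z_p\in C_\pi$. This is trivial if $C_\pi=G_p$, and otherwise it follows from $[z]_{p\pi}=[z']_{p\pi}$. So we can change $z$ into $z'$ one prime at a time by steps of the above kind.
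\end{proof}

\begin{definition}
A \high{frame} at a vertex $x$ consists of a $\pi$-chart $\delta_\pi$ on the coset $x+U_\pi$ for every $\pi$, such that
\begin{equation}\label{compat}
\delta_\pi(x,y)\bmod C_\pi=\delta_{p\pi}(x,y)\qquad\text{for all }y\in x+U_\pi
\end{equation}
whenever $\pi$ is a power of $p$ and $p\pi\mid n$.

A \high{coherent system} consists of a $\pi$-chart on every coset of $U_\pi$, for every $\pi$, such that the charts through each vertex form a frame.
\end{definition}

Condition \eqref{compat} says that the scales satisfy $w_\pi\equiv w_{p\pi}\pmod{|Q_\pi|/p}$. The tuples $w=(w_\pi)_\pi$ of units satisfying these congruences form an abelian group $\cM$, and it acts regularly on the frames at each vertex. It also acts entrywise on tuples like $\sigma(z)$, fixing $*$.

For the largest power $\pi$ of $p$ we have $|Q_\pi|=p$. For each smaller power, $w_{p\pi}$ leaves at most $p$ choices for $w_\pi$. Hence $|\cM|\le n$. Given the charts of Proposition~\ref{charts}, we can therefore list all frames at all vertices in depth $\cO(\log^2n)$, going through the prime powers from large to small and testing \eqref{compat}.

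\begin{lemma}\label{lift}
From a coherent system one can compute in depth $\cO(\log^2n)$ a bijection $\ell:V\to G$ such that
\[
\sigma(\ell(y)-\ell(x))=w(x)\,\sigma(y-x)\qquad\text{for all }x,y,
\]
where $w(x)\in\cM$ is the tuple of scales of the frame at $x$.
\end{lemma}
\begin{proof}
Fix a prime $p\mid n$. For the powers $\pi$ of $p$, in decreasing order, we construct maps $\ell_\pi:V\to G_p/C_{\pi/p}$ such that $\ell_\pi$ reduces to $\ell_{p\pi}$ modulo $C_\pi$, and
\begin{equation}\label{diff}
\ell_\pi(y)-\ell_\pi(x)=\delta_\pi(x,y)\qquad\text{whenever }y-x\in U_\pi.
\end{equation}
For the largest power, $\ell_{p\pi}$ stands for the map to the trivial group. In each coset $B$ of $U_\pi$, choose a vertex $b$ and any lift $\ell_\pi(b)$ of $\ell_{p\pi}(b)$. For $y\in B$ put $\ell_\pi(y)=\ell_\pi(b)+\delta_\pi(b,y)$. Then \eqref{diff} holds, and $\ell_\pi$ reduces to $\ell_{p\pi}$ by \eqref{compat}. Finally, let $\ell$ be the map with components $\ell_p:V\to G_p$.

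The map $\ell$ is injective. Let $z=y-x\ne0$. Among the prime powers dividing the order of $z$, choose $\pi$ whose layer is maximal. Then $z\in M_\pi+J_\pi\le U_\pi$ and $[z]_\pi\ne0$. So $\ell(x)\ne\ell(y)$ by \eqref{diff}.

Next let $H\in\cL$ and $y-x\in H$. For a prime $p$ with $H_p\ne G_p$, put $\pi=p|H_p|$. Then $H\le M_\pi$, so $\delta_\pi(x,y)=0$, and therefore $(\ell(y)-\ell(x))_p\in H_p$. Thus $\ell$ maps $H$-cosets into $H$-cosets. Being a bijection, it satisfies $y-x\in H\Leftrightarrow\ell(y)-\ell(x)\in H$. Applied to $H=U_\pi$ and combined with \eqref{diff}, this proves the lemma.
\end{proof}

For $w\in\cM$, apply Lemma~\ref{lift} to the system in which every $\pi$-chart has scale $w_\pi$. It shows that $w$ permutes the set of signatures. By Lemma~\ref{sig} we can then define a function $f^w$ on $G$ by
\[
f^w(z')=f(z)\qquad\text{whenever }\sigma(z')=w\,\sigma(z).
\]
This is an action of $\cM$ on the functions that depend only on the signature.

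Given a frame at $x$ with scales $w$, the algorithm can write down $f^w$, although it knows neither $f$ nor $w$. The tuple $w\,\sigma(y-x)$ consists of the chart values $\delta_\pi(x,y)$ and symbols $*$. So for $z'\in\Z_n$ the algorithm finds a vertex $y$ for which this tuple equals $\sigma(z')$, and reads off $f^w(z')=c(x,y)$. We call $f^w$ the \high{table} of the frame.

\subsection{The linear system}

\begin{proof}[Proof (Theorem~\ref{main})]
First assume that $c$ is circulant. Compute $\cL$, the charts, and all frames with their tables. At every vertex the set of tables is the orbit $\{f^w\mid w\in\cM\}$. Let $F=f^{w_0}$ be its lexicographically least element. Let $\Sigma\le\cM$ be the stabilizer of $F$, which we list by trying all elements of $\cM$.

At each vertex $x$ choose a frame $\phi_x$ with table $F$. The frames at $x$ with this table are exactly the $s_x\phi_x$ with $s_x\in\Sigma$. We look for elements $s_x$ such that these frames form a coherent system. This means that any two vertices $x,y$ in the same coset of $U_\pi$ use the same $\pi$-chart, that is,
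\begin{equation}\label{system}
(s_x)_\pi\,(s_y)_\pi^{-1}=r_{x,y,\pi}.
\end{equation}
Here $r_{x,y,\pi}\in\Aut(Q_\pi)$ is the unit that carries the $\pi$-chart of $\phi_x$ to that of $\phi_y$, and the algorithm can read it off. The system has a solution, namely the one in which all frames have scales $w_0$.

Write $s_x=\prod_{s\in\Sigma}s^{\xi_{x,s}}$ with integer unknowns $\xi_{x,s}$. Each $\Aut(Q_\pi)$ is a product of at most two cyclic groups whose orders divide $m=|\Z_n^\times|$, and discrete logarithms in it can be found by exhaustive search. So \eqref{system} becomes a system of polynomially many linear congruences modulo $m<n$. We solve it by Theorem~\ref{MC}.

Lemma~\ref{lift} turns the resulting coherent system into a bijection $\ell$. Since $f^{w(x)}=F$ for all $x$, we get
\[
F(\ell(y)-\ell(x))=f(y-x)=c(x,y).
\]
Thus $\ell$ is a Cayley labeling with function $F$. If the input is a graph, let $S$ be the set on which $F$ takes the color of the arcs.

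The function $F$ is canonical. Two isomorphic inputs have hidden labelings with the same $f$, and the adjustment in Proposition~\ref{charts} does not change $f$. The orders of the groups $U_\pi$ are isomorphism invariants, and they determine $\sigma$ and $\cM$. So both inputs give the same orbit of tables, whatever choices the algorithm makes.

The depth is $\cO(\log^4n)$ for Proposition~\ref{closure} and $\cO(\log^3n)$ for everything else. The size is polynomial, and all arithmetic data about $n$ are computable in space $\cO(\log n)$.

On an arbitrary input we run the same circuit and accept exactly when its output is a bijection $\ell$ and a function $F$ with $c(x,y)=F(\ell(y)-\ell(x))$ for all $x,y$. This accepts precisely the circulant inputs.
\end{proof}

\subsection{Automorphisms}

\begin{proof}[Proof (Theorem~\ref{aut})]
By Theorem~\ref{main} we may assume that $V=G$ and that $f$ is given. Coherent systems are then described by their scales $w_{\pi,B}$. Let $\Lambda$ be the group, under entrywise multiplication, of those systems for which every $w(x)$ stabilizes $f$. For $w\in\Lambda$, every bijection produced by Lemma~\ref{lift} is an automorphism.

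List the prime powers as $\pi_1,\dots,\pi_t$ so that greater layers come first and, for each prime, greater powers come first. Let $\Lambda_k\le\Lambda$ consist of the systems whose scales for $\pi_1,\dots,\pi_k$ are all $1$. As in the previous proof, $\Lambda_k$ is described by a homogeneous system of congruences, and Theorem~\ref{MC} gives generators for it.

We output three kinds of automorphisms:
\begin{itemize}
\item[1.] all singular moves;
\item[2.] all maps that add an element of $C_\pi$ on one coset of $U_\pi$ and fix the other vertices, which are automorphisms because $f$ is $C_\pi$-invariant outside $U_\pi$;
\item[3.] for $1\le k\le t$ and each generator of $\Lambda_{k-1}$, the bijection of Lemma~\ref{lift}, where $\ell_\pi$ is chosen to be the natural projection for $\pi\in\{\pi_1,\dots,\pi_{k-1}\}$.
\end{itemize}
By Lemma~\ref{U}(b), every $\rho$ with $C_\rho\not\le U_{\pi_k}$ precedes $\pi_k$. So the maps of the third kind with index $k$ fix each coset of $U_{\pi_k}$ setwise.

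Let $\theta$ be any automorphism. By Lemma~\ref{twist}, after composing it with singular moves we may assume that it preserves differences modulo $M_\alpha$ inside $U_\alpha$-cosets, for all singular $\alpha$. Now the identity and $\theta$ are both Cayley labelings. If the $\lambda_B$ are the natural coordinates, then the maps constructed in Proposition~\ref{charts} are charts with respect to both labelings. Hence there are units $D(\theta)_{\pi,B}$ such that
\[
[\theta(y)-\theta(x)]_\pi=D(\theta)_{\pi,B}\,[y-x]_\pi\qquad\text{for }x,y\in B.
\]
The automorphisms with this property form a group. For its elements we have $D(\theta)\in\Lambda$ and
\[
D(\theta\psi)_{\pi,B}=D(\theta)_{\pi,\psi(B)}\,D(\psi)_{\pi,B}.
\]

Suppose that $D(\theta)\in\Lambda_{k-1}$. The maps of the third kind with index $k$ fix the cosets of $U_{\pi_k}$, so their $\pi_k$-scales multiply under composition. Hence some product $\psi$ of them has the same $\pi_k$-scales as $\theta$, and then $D(\theta\psi^{-1})\in\Lambda_k$. By induction we may assume that all scales of $\theta$ are $1$.

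Then, for every power $\pi$ of $p$, the element $(\theta(x)-x)_p$ is constant modulo $C_{\pi/p}$ as $x$ ranges over a coset of $U_\pi$. Going through the powers of each prime from large to small, we can therefore write $\theta(x)-x=\sum_\pi d_\pi(x)$, where $d_\pi:G\to C_\pi$ is constant on the cosets of $U_\pi$.

Each map $x\mapsto x+d_\pi(x)$ is a product of maps of the second kind. For $j>k$ we have $C_{\pi_j}\le U_{\pi_k}$, so the map for $\pi_j$ does not change the value of $d_{\pi_k}$. Applying these maps in the order $\pi_t,\dots,\pi_1$ thus gives $\theta$. So the listed automorphisms generate the whole group.
\end{proof}

\end{document}
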